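\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bs}{\backslash}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf On Theta Series for Kac--Moody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper constructs automorphic forms on Kac--Moody groups from automorphic forms on their finite dimensional Levi subgroups (Theorem \ref{main}, below). We use the construction to prove the existence of the automorphic forms on $E_9$, $E_{10}$, $E_{11}$, and on every further $E_n$, which are expected to extend the minimal and next-to-minimal theta series of $E_6$, $E_7$, $E_8$ (Theorem \ref{En}, below).

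For $n=6,7,8$ these theta series are the values at $z=3$ and $z=5$ of the meromorphically continued Eisenstein series
\begin{equation}\label{eis}
 \sum_{\gamma\in(\Gamma\cap P)\bs\Gamma}e^{z\varpi_1(H(\gamma g))},
\end{equation}
where $P$ is the maximal parabolic subgroup of the first node; see \cite{GRS}, \cite{GMV}. In string theory one writes $z=2s$, and the two values give the $R^4$ and $\partial^4R^4$ couplings. Fleig and Kleinschmidt \cite{FK} applied Langlands' constant term formula formally to $E_9$, $E_{10}$ and $E_{11}$, and discovered that only finitely many of its terms survive at these two points. Fleig, Kleinschmidt and Persson \cite{FKP} computed the Whittaker coefficients in the same formal way. These computations leave open whether any $\Gamma$-invariant function has the predicted coefficients; see the discussion in \cite[\S1]{CGLLM}. The series (\ref{eis}) diverges at both points. The convergence theorems of Garland \cite{G} and of Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} concern the Godement range, whereas the two spectral parameters in question lie in the {\it negative} of the Tits cone. We know of no earlier construction for any $n\ge9$.

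Our use of theta series is suggested by the Siegel--Weil theorem for loop groups of Garland and Zhu \cite{GZ}. They identify a special value of an Eisenstein series with a theta integral, and the theta series converges with no Godement condition. Three features of their proof have analogues in ours. Convergence comes from very rapid decay, combined with a lattice point bound which is insensitive to triangular changes of variables (\cite{GZ}, Lemma 3.5). The infinite sum is cut into pieces, each governed by a theorem on a finite dimensional group (\cite{GZ}, \S\S6--7). The pieces left over vanish upon integration over a stabilizer (\cite{GZ}, \S8). A general Kac--Moody group has no Weil representation, and we use Arthur's truncation on the Levi subgroups to produce the rapidly decreasing summands.

Here is a short account of the result. Let $G=UAK$ be a complete split real Kac--Moody group with a symmetrizable Cartan matrix, and let $\Gamma=G(\Z)$. Suppose that an automorphic form $\phi_J$ is given on each finite dimensional standard Levi subgroup $M_J$, and that these forms are compatible under constant terms and share a Laplace eigenvalue. Write $\Lambda_J$ for the truncation of $\phi_J$. We prove that
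\[
 \Theta(g)=\sum_J\ \sum_{\gamma\in(\Gamma\cap P_J)\bs\Gamma}\tau_J(H(\gamma g))\,\Lambda_J(\gamma g),
\]
where $\tau_J$ is the characteristic function of a cone, converges absolutely whenever $H(g)$ is interior to the Tits cone. The terms are in general discontinuous. Nevertheless $\Theta$ is a smooth Laplace eigenfunction of moderate growth, and its constant term along $P_J$ is $\phi_J$ for every $J$. It follows that whenever the formal constant term of a series like (\ref{eis}) collapses to a finite sum with a finite value, that value is the constant term of an actual automorphic form (Theorem \ref{collapse}).

The same theorem settles a question of Carbone, Lee and Liu \cite{CLL} for maximal parabolic subgroups. They asked which cuspidal Eisenstein series on Kac--Moody groups are entire. For the parabolic subgroup $G(\R[[t]])$ of a loop group, entirety was proved by Garland, Miller and Patnaik \cite{GMP}. In \cite{CLL} it is proved for almost all $g$ under a combinatorial hypothesis, Property RD. We prove it for every maximal parabolic subgroup with finite dimensional Levi factor, with no exceptional set (Theorem \ref{entire}).

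We should say what is not claimed. The forms on $E_n$ are given by convergent theta series, and we do not obtain them by continuation in $z$. We do not study the representations they generate. Finally, $\Theta$ is canonically attached to the $\phi_J$, but we do not assert that it is the only form with these constant terms; loop groups can carry cusp forms \cite{LZ}.

The sections are arranged in the following way. In \S2 we fix notation and count points in Bruhat cells. In \S3 we prove a strong decay estimate for truncated forms. In \S4 we define the theta series and prove that it converges, and in \S5 we prove that it is automorphic and find its constant terms. The applications are in \S6. The vanishing of the leftover terms (Lemma \ref{vanish}) is postponed to \S7.

\section{Kac--Moody Groups and Automorphic Forms}

In this section we recall the groups (Section 2.1), estimate the Iwasawa projection on a Bruhat cell (Section 2.2), and define automorphic forms (Section 2.3). Throughout, $C$, $c$ and $r$ are positive constants which may change from line to line.

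\medskip
\noindent{\bf 2.1. The groups.}
Let $\mathfrak g$ be the split real Kac--Moody algebra of a symmetrizable generalized Cartan matrix indexed by $I$. We write $\fh$, $\alpha_i$, $\alpha_i^\vee$, $\Phi$, $W$, $s_i$, $\rho$ for the usual objects \cite{Kac}. The invariant form satisfies $(\beta^\vee,Y)=\epsilon_\beta\,\beta(Y)$ for real roots $\beta$, where $\epsilon_\beta$ takes finitely many positive values. Let $\epsilon$ be the least of them. In particular $\hgt\beta$ and $\rho(\beta^\vee)$ are comparable. We put
\[
 \Phi_w=\{\beta>0\mid w\beta<0\},\qquad \hgt(w)=\sum_{\beta\in\Phi_w}\hgt\beta=\hgt(\rho-w^{-1}\rho)\ \ge\ \ell(w).
\]

Let $V$ be a finite direct sum of irreducible integrable modules with regular highest weights, on which $\fh$ acts faithfully. One summand is enough if the Cartan matrix is nonsingular or affine. Let $G\subset GL(V)$ be the complete Kac--Moody group. It is generated by $A=\exp\fh$, the pro-unipotent group $U$, and the images of the homomorphisms $\iota_i:SL_2(\R)\to GL(V)$. Let $B$ be its Borel subgroup, $K$ the subgroup generated by the $\iota_i(SO_2)$, and $\Gamma$ the stabilizer of the Chevalley lattice $V_\Z$. For the standard facts in this subsection see \cite{Ku}, \cite[\S2]{CGLLM} and \cite[\S\S2--3]{CLL}. There is a unique Iwasawa decomposition $g=ue^{H(g)}k$. The space $(\Gamma\cap U)\bs U$ is a projective limit of compact nilmanifolds. All such quotients are given their invariant probability measures.

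For $J\subset I$ let $\Phi_J$ be the set of roots supported on $J$, and $W_J$ its Weyl group. We call $J$ {\it spherical} if $W_J$ is finite. In that case the standard parabolic subgroup is $P_J=M_JN_J$, with $M_J$ a finite dimensional reductive group. We put $\Gamma_J=\Gamma\cap P_J=(\Gamma\cap M_J)(\Gamma\cap N_J)$ and
\[
 X_J=N_J\bs G/K=M_J/(K\cap M_J),
\]
a symmetric space with a Euclidean factor. Thus $P_\emptyset=B$ and $N_\emptyset=U$. Let $\fa^J$ be the span of the $\alpha_j^\vee$, $j\in J$, and $\fa_J$ the common kernel of the $\alpha_j$, $j\in J$. We write
\[
 Y=Y^J+Y_J
\]
according to the orthogonal decomposition $\fh=\fa^J\oplus\fa_J$. Note that $Y_J$ is the average of $Y$ over $W_J$. On $\fa^J$ we use the norm $|Y|=(Y,Y)^{1/2}$, and on $\fh$ we fix any norm $\|Y\|$. The constant term along $P_J$ is
\[
 \CT_JF(g)=\int_{(\Gamma\cap N_J)\bs N_J}F(ng)\,dn .
\]

\medskip
\noindent{\bf 2.2. Bruhat cells.}
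Put $\Gamma(w)=\Gamma_\emptyset\bs(\Gamma\cap BwB)$. For each $w$ fix a reduced word $w=s_{i_l}\cdots s_{i_1}$, so that $\Phi_w$ consists of the roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The set $\Gamma(w)$ is the set of rational points of the cell $B\bs BwB$. As in \cite[\S8]{St}, its elements are represented uniquely by the products
\begin{equation}\label{param}
 \gamma=\iota_{i_l}(\gamma_l)\cdots\iota_{i_1}(\gamma_1),
\end{equation}
where $\gamma_k$ runs through a set of matrices in $SL_2(\Z)$, one for each coprime bottom row $(p,q)$ with $p>0$. Consequently $\Gamma_J\bs\Gamma$ is the disjoint union of the sets $\Gamma(w)$ with $w$ of minimal length in $W_Jw$, that is, with $w^{-1}\alpha_j>0$ for $j\in J$.

Formula (\ref{iw}) below is well known; see \cite[\S4]{CLL}. The count that follows it plays the role of Lemma 3.5 of \cite{GZ}.

\begin{lemma}\label{count}
For $\gamma\in\Gamma(w)$ and $g\in G$,
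\begin{equation}\label{iw}
 H(\gamma g)=w\Big(H(g)+\sum_kt_k\beta_k^\vee\Big),\qquad t_k\ge0 .
\end{equation}
Put $t(\gamma,g)=\sum t_k$. Suppose that $w\in W_S$, $\hgt(w)\le N$, and $|\alpha_i(H(g))|\le m$ for $i\in S$. Then at most $\exp(CN^3(1+m+t))$ elements $\gamma\in\Gamma(w)$ have $t(\gamma,g)\le t$, and each of them satisfies
\[
 \|H(\gamma g)-H(g)\|\le CN^3(1+m+t).
\]
Here $C$ depends only on $G$. For given $w$ and $t$, only finitely many $\gamma$ occur as $g$ varies in a compact subset of $UA$.
\end{lemma}

\pf Let $w=s_i$, let $x$ be the $\alpha_i$-coordinate of the $U$-component of $g$, and let $y=e^{\alpha_i(H(g))}$. A computation in $SL_2$ gives
\[
 H(\gamma g)=s_i\big(H(g)+t_1\alpha_i^\vee\big),\qquad e^{2t_1}=p^2+(px+q)^2/y^2\ge1 .
\]
The number of $(p,q)$ with $t_1\le t$ is at most $e^t(2e^ty+1)$, {\it whatever the value of $x$}. We apply this successively to the factors in (\ref{param}), and obtain (\ref{iw}). At the $k$-th step $x$ depends on the earlier choices, but this does not affect the bound, and
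\[
 |\log y|=\Big|\beta_k\Big(H(g)+\sum_{j<k}t_j\beta_j^\vee\Big)\Big|\le Nm+CN^2t .
\]
This step changes $H$ by $-(\log y+t_k)\alpha_{i_k}^\vee$. There are at most $N$ steps, and both estimates follow. If $g$ varies in a compact set, then by induction so do $x$ and $y$ at each step, which gives the last claim. \epf

In particular $H(g)_J$ is left $\Gamma_J$-invariant.

\medskip
\noindent{\bf 2.3. Automorphic forms.}
The Tits cone consists of those $H\in\fh$ on which only finitely many positive real roots are negative. Let $\fc$ be its interior. For $\kappa,b>0$ put
\[
 \fc(\kappa,b)=\{H\mid\beta(H)\ge\kappa\hgt\beta-b\ \text{ for all positive real roots }\beta\}.
\]
These sets are convex and their union is $\fc$. A compact subset of $\fc$ lies in the convex hull of finitely many points of $\fc$, hence in one of these sets.

Let $h_a$, $h^a$ be dual bases of $\fh$, and let $\rho^\sharp\in\fh$ correspond to $\rho$. For $\alpha>0$ let $e_{\alpha,k}$ be an orthonormal basis of $\mathfrak g_\alpha$ for the positive definite contravariant form \cite[Theorem 11.7]{Kac}. The Laplacian on $G/K=UA$ is the left invariant operator
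\[
 \Delta=\sum_ah_ah^a-2\rho^\sharp+2\sum_{\alpha>0}\sum_ke_{\alpha,k}^2 .
\]
It acts on $e^{(\lambda+\rho)(H(g))}$ by $(\lambda,\lambda)-(\rho,\rho)$.

On smooth functions which factor through a finite dimensional quotient of $UA$, the sum is finite, and $\Delta$ commutes with left translation by $G$. To see this, write $G/K=P_J/(K\cap M_J)$ with $J$ spherical. Then $\Delta$ is induced by the left invariant operator
$\Omega_J-2(\rho-\rho_J)^\sharp+2\sum_{\alpha\notin\Phi_J}\sum_ke_{\alpha,k}^2$
on $P_J$, where $\Omega_J$ and $\rho_J$ are the Casimir element and Weyl vector of $\fm_J$. This operator commutes with $K\cap M_J$, which preserves the contravariant form. So $\Delta$ commutes with each $P_J$, and these groups generate $G$. We also see that $\Delta$ induces an invariant differential operator on $X_J$.

\begin{defn}\label{aut}
An automorphic form on $G$ with eigenvalue $\nu$ is a left $\Gamma$-invariant, right $K$-invariant function $F$ on $\Gamma U\exp(\fc)K$ with the following properties.
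\newline (1) On $U\exp(\fc)$, the function $F$ and all its iterated derivatives along the $h_a$ and $e_{\alpha,k}$ exist and are continuous.
\newline (2) For some $r$, each of these functions is $O(e^{r\|H(g)\|})$ on each set $U\exp\fc(\kappa,b)$.
\newline (3) The series $\Delta F$ converges absolutely to $\nu F$.
\end{defn}

The domain is the one used in \cite{CGLLM}.

\begin{defn}\label{fam}
A compatible family with eigenvalue $\nu$ consists of functions $\phi_J$ on $\Gamma_JN_J\bs G/K$, one for each spherical $J$, such that
\newline (1) $\phi_J$ is an automorphic form on $M_J$ in the usual sense (smooth, of moderate growth, and finite under the center of the enveloping algebra);
\newline (2) $\Delta\phi_J=\nu\phi_J$, and $\CT_L\phi_J=\phi_L$ whenever $L\subset J$.
\end{defn}

We fix a compatible family in \S\S3--5 and \S7.

\section{Truncation on Levi Subgroups}

In this section we first prove two combinatorial identities, and then show that the truncation of $\phi_J$ decays doubly exponentially (Proposition \ref{decay}). Ordinary rapid decay would not offset the count in Lemma \ref{count}. The use of stronger decay for such a purpose goes back to \cite{GMP}, in the case of cusp forms.

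\medskip
\noindent{\bf 3.1. Characteristic functions of cones.}
We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. Let $\varpi_j^J(Y)$ be the coefficient of $\alpha_j^\vee$ in $Y^J$. For spherical $L\subset J$ put
\begin{gather*}
 \tau_L^J(Y)=\prod_{j\in J\setminus L}[\alpha_j(Y_L)>0],\qquad
 \tau_L(Y)=\prod_{i\in I\setminus L}[\alpha_i(Y_L)>0],\\
 \sigma_L^J(Y)=(-1)^{|J\setminus L|}\prod_{j\in J\setminus L}[\varpi_j^J(Y)>0].
\end{gather*}
All three depend only on $Y_L$. We regard $\tau_L^J$ and $\sigma_L^J$ as the $(L,J)$ entries of square matrices $\tau(Y)$, $\sigma(Y)$ indexed by the spherical sets, the other entries being $0$. The product $\pi(Z,Y)=\tau(Z)\sigma(Y)$ has entries
\begin{equation}\label{pi}
 \pi_L^J(Z,Y)=\prod_{j\in J\setminus L}\big([\alpha_j(Z_L)>0]-[\varpi_j^J(Y)>0]\big).
\end{equation}
These are, up to a change of variables, the functions of \cite[\S2]{A3}. Part (2) of the next lemma is Langlands' combinatorial lemma. Put $Y_L^J=Y^J-Y^L$.

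\begin{lemma}\label{langlands}
(1) If $\pi_L^J(Z,Y)\ne0$, then $(Z_L^J,Y_L^J)\le0$.
(2) $\sigma(Y)=\tau(Y)^{-1}$.
\end{lemma}

\pf We have $(Z_L^J,Y_L^J)=(Z_L,Y^J)=\sum_{j\in J\setminus L}\epsilon_{\alpha_j}\alpha_j(Z_L)\varpi_j^J(Y)$. If (\ref{pi}) is not zero, no term of this sum is positive. This proves (1). If moreover $Z=Y$, then $Y_L^J=0$, so every factor in (\ref{pi}) is zero and we must have $L=J$. Hence $\pi(Y,Y)=1$. \epf

Let $\mathcal K$ be the set of nonzero $\mu\in\sum_i\R_{\ge0}\alpha_i$ with $\mu(\alpha_i^\vee)\le0$ for all $i$. We call $Y\in\fh$ {\it admissible} if $\mu(Y)>0$ for all $\mu\in\mathcal K$. For $\mu\in\mathcal K$ and $w\in W$, the element $w\mu-\mu$ is a nonnegative combination of simple roots. So $\mu\ge0$ on the Tits cone, and every point of $\fc$ is admissible. The coroots $w\beta_k^\vee$ in (\ref{iw}) are negative, and therefore
\begin{equation}\label{adm}
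 H(\gamma g)\ \text{is admissible if}\ H(g)\in\fc\ \text{and}\ \gamma\in\Gamma .
\end{equation}

\begin{lemma}\label{euler}
Let $Y$ and $Z$ be admissible and let $L$ be spherical.
\newline (1) The set $\{i\in I\mid\alpha_i(Y_L)\le0\}$ is spherical.
\newline (2) $\sum_J\pi_L^J(Z,Y)\,\tau_J(Y)=\tau_L(Z)$, the sum being over spherical $J\supset L$.
\end{lemma}

\pf (1) Write the set as $L\sqcup S$. If it is not spherical, it has a component of affine or indefinite type, and so it supports some $\mu\in\mathcal K$ by \cite[Theorem 4.3]{Kac}. Let $\mu'$ be the average of $\mu$ over $W_L$. Then $\mu'-\mu$ is a nonnegative combination of the $\alpha_l$, $l\in L$, and $\mu'(\alpha_l^\vee)=0$ for $l\in L$. So $\mu'\in\mathcal K$. But $\mu'(Y)=\mu(Y_L)\le0$, a contradiction.

(2) Put $m_J=\sum(-1)^{|R\setminus J|}$, summed over spherical $R\supset J$. We have $\tau_L^J(Y)=[J\cap S=\emptyset]$. Hence
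\[
 \sum_J\tau_L^J(Y)m_J=\sum_{R\supset L}\ \sum_{L\subset J\subset R\setminus S}(-1)^{|R\setminus J|}
 =\sum_{L\subset R\subset L\cup S}(-1)^{|R\setminus L|},
\]
where $R$ is required to be spherical. By (1) this requirement is vacuous in the last sum, which therefore equals $[S=\emptyset]=\tau_L(Y)$. Thus the column vector $(\tau_J(Y))_J$ is $\tau(Y)m$, and similarly for $Z$. By Lemma \ref{langlands}, $\pi(Z,Y)\tau(Y)m=\tau(Z)m$. \epf

The $m_J$ are local Euler characteristics of the Davis complex \cite{D}. The idea of gluing by an alternating sum over a building is familiar for $p$-adic groups; see \cite{MS}.

\medskip
\noindent{\bf 3.2. Decay of truncated forms.}
For $T\in\fh$, Arthur's truncation of $\phi_J$ is
\[
 \Lambda_J^T(g)=\sum_{L\subset J}\ \sum_{\delta\in\Gamma_L\bs\Gamma_J}\sigma_L^J(H(\delta g)-T)\,\phi_L(\delta g).
\]
We write $\Lambda_J=\Lambda_J^0$. We measure depth in the cusp by
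\[
 d_J(g)=\inf_{\delta\in\Gamma_J}|H(\delta g)^J| .
\]
By \cite[Lemma 5.1]{A1}, for fixed $b$,
\begin{equation}\label{few}
 \#\{\delta\in\Gamma_L\bs\Gamma_J\mid\varpi_j^J(H(\delta g))\ge-b\ \text{ for } j\in J\setminus L\}\le Ce^{Cd_J(g)} .
\end{equation}
So the sums above are finite. Lemma \ref{langlands} gives the usual identities, also finite sums,
\begin{align}
 \phi_J(g)&=\sum_{L\subset J}\ \sum_{\delta\in\Gamma_L\bs\Gamma_J}\tau_L^J(H(\delta g)-T)\,\Lambda_L^T(\delta g),\label{inversion}\\
 \Lambda_J(g)&=\sum_{L\subset J}\ \sum_{\delta\in\Gamma_L\bs\Gamma_J}\pi_L^J\big(H(\delta g)-T,H(\delta g)\big)\,\Lambda_L^T(\delta g).\label{change}
\end{align}
We shall also need the inequality
\begin{equation}\label{depth}
 (x,H(g))\le|x|\,d_J(g)\qquad\text{if } x\in\fa^J \text{ and } \alpha_j(x)\ge0 \text{ for } j\in J.
\end{equation}
Indeed, if $g=\delta g'$ with $\delta\in\Gamma\cap BvB$ and $v\in W_J$, then (\ref{iw}) gives $(x,H(g))\le(x,vH(g'))\le|x|\,|H(g')^J|$.

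\begin{lemma}\label{approx}
Let $Q\subset R$ be spherical, and suppose that $\alpha(H(g))\ge D$ for all positive $\alpha\in\Phi_R\setminus\Phi_Q$. Then
\[
 |\phi_R(g)-\phi_Q(g)|\le C\exp\big(r\|H(g)\|-ce^{D/2}\big).
\]
\end{lemma}

\pf We follow the usual proof \cite[I.2.10]{MW}, keeping track of the constants. Choose an ideal of finite codimension in the center of the enveloping algebra which kills $\phi_R$. The automorphic forms on $\Gamma_R\bs X_R$ killed by this ideal form a finite dimensional space \cite{HC}. Let compactly supported $(K\cap M_R)$-bi-invariant functions of Gevrey class $2$ act on this space by convolution. The resulting operators form a linear subspace, which is closed. It contains operators arbitrarily near the identity, so it contains the identity. Thus $\phi_R=\phi_R*\varphi$ for such a function $\varphi$. Differentiating $\varphi$, we get
\begin{equation}\label{gevrey}
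 |X^k\phi_R(m)|\le C^{k+1}k!^2e^{r\|H(m)\|}
\end{equation}
for all $k\ge0$, $m\in M_R$, and $X$ in the unit ball of $\fm_R$.

We may take $g=ue^H\in M_R$ with $u$ in a fixed compact set. Filter $N_Q\cap M_R$ by rational normal subgroups $1=N^0\subset N^1\subset\cdots$ with one dimensional quotients. Let $\phi^{(i)}$ be the average of $\phi_R$ over $(\Gamma\cap N^i)\bs N^i$. Choose $X_i$ with $\exp X_i\in\Gamma\cap N^i$ and $\exp X_i\notin N^{i-1}$. The function $t\mapsto\phi^{(i-1)}(\exp(tX_i)g)$ has period $1$ and mean $\phi^{(i)}(g)$. For every $k\ge1$ it differs from its mean by at most the supremum of its $k$-th derivative. Since ${\rm Ad}(g^{-1})X_i$ has norm at most $Ce^{-D}$, (\ref{gevrey}) gives
\[
 |\phi_R(g)-\phi_Q(g)|\le C(Ck^2e^{-D})^ke^{r\|H\|}.
\]
For large $D$ take $k$ to be the integer part of a small multiple of $e^{D/2}$. For the other $D$ use moderate growth. \epf

\begin{prop}\label{decay}
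For all $g\in G$,
\[
 |\Lambda_J(g)|\le C\exp\big(r\|H(g)_J\|-ce^{c\,d_J(g)}\big).
\]
\end{prop}

\pf First fix a sufficiently regular $T$. We use the following decomposition of Arthur (\cite[Lemma 6.1, Corollary 6.2, Lemma 6.4]{A1}; \cite[proof of Lemma 1.4]{A2}):
\[
 \Lambda_J^T(g)=\sum_{L\subset R\subset J}\ \sum_{\delta\in\Gamma_L\bs\Gamma_J}F_L^R(\delta g)\sum_{L\subset Q\subset R}(-1)^{|J\setminus Q|}\phi_Q(\delta g).
\]
Here $F_L^R$ is a characteristic function, denoted $F^1\sigma_1^2$ by Arthur. If $F_L^R(\delta g)=1$, then $\delta$ belongs to a set of the kind counted in (\ref{few}). Moreover, for a suitable representative $\delta$, the element $Y=H(\delta g)$ satisfies
\[
 |Y^L|\le C,\qquad\alpha_j(Y)\ge-C\ \ (j\in R),\qquad|Y^J|\le C(1+D),
\]
where $D$ is the largest of $0$ and the numbers $\alpha_j(Y)$, $j\in R\setminus L$.

If $D=\alpha_j(Y)>0$, we pair $Q$ with $Q\cup\{j\}$ in the inner sum. Every positive root of $\Phi_R$ involving $\alpha_j$ is at least $D-C$ on $Y$. By Lemma \ref{approx} the inner sum is at most
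\[
 C\exp\big(r\|H(g)_J\|+CD-ce^{D/2}\big).
\]
This bound is trivial if $D=0$. Since $d_J(g)\le C(1+D)$, (\ref{few}) now gives the asserted estimate for $\Lambda_J^T$. It holds in the same way for $\Lambda_L^T$, $L\subset J$.

Next consider a nonzero term of (\ref{change}), with $Y=H(\delta g)$. By Lemma \ref{langlands}(1) we have $|Y_L^J|\le|T_L^J|$. Hence $d_L(\delta g)\ge d_J(g)-C$ and $\|Y_L\|\le\|H(g)_J\|+C$. The number of such terms is bounded by (\ref{few}), and the proposition follows. \epf

\section{Convergence of the Theta Series}

In this section we define the theta series of a compatible family and prove that it converges (Theorem \ref{conv}).

Let $J$ be spherical, and let $\eta\in\fh$ satisfy $\alpha_j(\eta)\ge1$ for $j\in J$. We define
\begin{equation}\label{psi}
 \psi_J^\eta(g)=\sum_{L\subset J}\ \sum_v\ \sum_{\delta\in\Gamma(v)}\pi_L^J\big(H(\delta g),v\eta\big)\,\Lambda_L(\delta g),
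\end{equation}
where $v$ runs over the elements of $W_J$ of minimal length in $W_Lv$. This function is left invariant under $N_J$ and $\Gamma_\emptyset$. For example $\psi_\emptyset^\eta=\phi_\emptyset$ and $\psi_{\{j\}}^\eta=\phi_{\{j\}}-\phi_\emptyset$. These functions take the place of the Gaussians in a theta series.

Fix $\eta_0\in\fh$ with $\alpha_i(\eta_0)\ge1$ for all $i$. We call a pair $(J,w)$ {\it relevant} if $J$ is spherical, $w$ has minimal length in $W_Jw$, and $\tau_J(w\eta_0)=1$. The only relevant pair with $J=\emptyset$ is $(\emptyset,1)$. The {\it theta series} of the family is
\begin{equation}\label{theta}
 \Theta=\sum_{(J,w)\ \rm relevant}\Theta_{J,w},\qquad
 \Theta_{J,w}(g)=\sum_{\gamma\in\Gamma(w)}\psi_J^{w\eta_0}(\gamma g).
\end{equation}
The terms with $|J|=1$ are sums of translates of degenerate Whittaker coefficients. They resemble the expansion of minimal automorphic forms on finite dimensional groups in \cite{GGKPS}.

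For $J\ne\emptyset$ put $h=|\eta^J|$, which is bounded below by a positive constant, and
\begin{equation}\label{Psi}
 \Psi_J^\eta(g)=C\exp\Big(r\|H(g)_J\|+Ch\big(h+|H(g)^J|\big)-ce^{cD}\Big),\qquad D=\frac{(\eta^J,H(g))}{h}.
\end{equation}

\begin{lemma}\label{psibound}
For suitable constants independent of $\eta$ and $g$, the sum of the absolute values of the terms in (\ref{psi}) is at most $\Psi_J^\eta(g)$.
\end{lemma}

\pf Consider a nonzero term, and put $Y=H(\delta g)$, $x=v\eta$, $d=d_L(\delta g)$, $t=t(\delta,g)$. The element $x^L$ is dominant for $L$, and $|x^L|\le h$. By (\ref{depth}), Lemma \ref{langlands}(1) and (\ref{iw}),
\[
 hd\ \ge\ (x^L,Y^L)\ \ge\ (x^J,Y^J)=\Big(\eta^J,H(g)+\sum t_k\beta_k^\vee\Big)\ \ge\ hD+\epsilon t .
\]
Also $D\ge-|H(g)^J|$. So if $n\le d<n+1$, then $n>D-1$ and $t\le Ch(n+1+|H(g)^J|)$. Since $W_J$ is finite, Lemma \ref{count} and Proposition \ref{decay} show that these terms contribute at most
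\[
 C\exp\Big(r\|H(g)_J\|+Ch\big(n+1+|H(g)^J|\big)-ce^{cn}\Big).
\]
Now $Chn-\frac c2e^{cn}\le C'h^2-n$. Summing over the integers $n\ge0$ with $n>D-1$ gives the lemma. \epf

\begin{lemma}\label{relevant}
Let $(J,w)$ be relevant with $J\ne\emptyset$, and put $\eta=w\eta_0$, $h=|\eta^J|$. Let $S$ be the union of the supports of the roots $w^{-1}\alpha_j$, $j\in J$. Then
\newline (1) $(\eta^J,w\beta^\vee)\ge\epsilon$ for all $\beta\in\Phi_w$;
\newline (2) $w\in W_S$, $J\subset S$, and $\hgt(w)\le Ch^2$.
\end{lemma}

\pf By relevance $\eta_J$ is dominant. So $(w\beta)(\eta_J)\le0$ for $\beta\in\Phi_w$, and $(w\beta)(\eta^J)\ge\beta(\eta_0)\ge1$. This is (1).

The number $(w\beta)(\eta_J)$ is the average of $(\omega\beta)(\eta_0)$ over $\omega\in w^{-1}W_Jw$. Hence $\beta\in\Phi_\omega$ for some $\omega=w^{-1}vw$, $v\in W_J$. The sum of the roots in $\Phi_\omega$ is
\[
 \rho-\omega^{-1}\rho=w^{-1}(w\rho-v^{-1}w\rho)=\sum_{j\in J}b_j\,w^{-1}\alpha_j,
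 \qquad|b_j|\le C\max_{i\in J}\rho(w^{-1}\alpha_i^\vee).
\]
We have $\hgt(w^{-1}\alpha_j)\le\alpha_j(\eta)\le Ch$. Therefore $\Phi_\omega\subset\Phi_S$ and $\hgt(\omega)\le Ch^2$. It follows that $\Phi_w\subset\Phi_S$ and $\hgt(w)\le Ch^2$. The inclusion gives $w\in W_S$, and then $\alpha_j=w(w^{-1}\alpha_j)\in\Phi_S$ for $j\in J$. \epf

\begin{theorem}\label{conv}
For any $a\ge0$ and any choice of the constants in (\ref{Psi}), the series
\[
 \sum_{(J,w)\ {\rm relevant},\ J\ne\emptyset}\ \ \sum_{\gamma\in\Gamma(w)}e^{a\hgt(w)}\,\Psi_J^{w\eta_0}(\gamma g)
\]
converges uniformly on compact subsets of $U\exp\fc$. It is $O(e^{r'\|H(g)\|})$ on each set $U\exp\fc(\kappa,b)$, with $r'$ depending only on $r$ and $G$. In particular, the series obtained by inserting (\ref{psi}) in (\ref{theta}) converges absolutely.
\end{theorem}

\pf Let $H=H(g)\in\fc(\kappa,b)$. For a positive real root $\beta$, let $m_\beta$ be the maximum of $|\alpha_i(H)|$ over the support of $\beta$. Since $\alpha_i(H)\ge-b$ for all $i$, we have $\beta(H)\ge m_\beta-2b\hgt\beta$. A convex combination of this with $\beta(H)\ge\kappa\hgt\beta-b$ gives
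\begin{equation}\label{rootbound}
 \beta(H)\ge c\big(\beta(\eta_0)+m_\beta\big)-C .
\end{equation}

Consider a term $(J,w,\gamma)$. We use the notation of Lemma \ref{relevant}, and put $m=\max_{i\in S}|\alpha_i(H)|$ and $t=t(\gamma,g)$. We have $(\eta^J,Y)=\sum_{j\in J}c_j\alpha_j(Y)$ with all $c_j\ge c$, because the inverse of a Cartan matrix of finite type has nonnegative entries and positive diagonal. Taking $Y=\eta$ gives $\sum c_j\alpha_j(\eta)=h^2$. We apply (\ref{rootbound}) to the roots $w^{-1}\alpha_j$, and use (\ref{iw}) and Lemma \ref{relevant}(1). This gives
\[
 (\eta^J,H(\gamma g))\ \ge\ (\eta^J,wH)+\epsilon t\ \ge\ c(h^2+m+t)-Ch .
\]

Say that the term has class $n$ if $n-1\le h+(m+t)/h<n$. For such a term, the quantity $D$ in $\Psi_J^\eta(\gamma g)$ is at least $cn-C$. Also
\[
 h\le n,\qquad m\le n^2,\qquad t\le n^2,\qquad\hgt(w)\le Cn^2 .
\]
There are at most $e^{Cn^2}$ possible $w$. By Lemma \ref{count} there are at most $e^{Cn^8}$ terms of class $n$, and each satisfies $\|H(\gamma g)-H\|\le Cn^8$. Since $J\subset S$, each also satisfies $|H(\gamma g)^J|\le Cn^8$. So the terms of class $n$ contribute at most
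\[
 Ce^{r'\|H\|}\exp\big(Cn^9-ce^{cn}\big),
\]
which is summable over $n$. As $g$ varies in a compact set, only finitely many terms ever have class at most $n$, by the last claim of Lemma \ref{count}. This gives uniform convergence. \epf

\section{Automorphic Forms with Prescribed Constant Terms}

In this section we prove the main theorem. Invariance under $\Gamma$ comes from a rearrangement of (\ref{theta}), while smoothness and the constant terms are read from (\ref{theta}) itself.

\begin{prop}\label{inv}
If $H(g)\in\fc$, then
\begin{equation}\label{arthur}
 \Theta(g)=\sum_{L\ \rm spherical}\ \ \sum_{\gamma\in\Gamma_L\bs\Gamma}\tau_L(H(\gamma g))\,\Lambda_L(\gamma g),
\end{equation}
and the right hand side converges absolutely. Hence $\Theta$ does not depend on $\eta_0$, and (\ref{arthur}) extends it to a $\Gamma$-invariant function on $\Gamma U\exp(\fc)K$.
\end{prop}

\pf Insert (\ref{psi}) in (\ref{theta}). By Theorem \ref{conv} we may rearrange the terms. Fix $L\subset J$. As $w$ and $v$ run over the minimal representatives of $W_J\bs W$ and $W_L\bs W_J$, the product $w'=vw$ runs over those of $W_L\bs W$. By (\ref{param}), $\gamma'=\delta\gamma$ then runs over $\Gamma(w')$. Also $\tau_J(w\eta_0)=\tau_J(w'\eta_0)$. So the coefficient of $\Lambda_L(\gamma'g)$ is
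\[
 \sum_{J\supset L}\pi_L^J\big(H(\gamma'g),w'\eta_0\big)\,\tau_J(w'\eta_0).
\]
By (\ref{adm}) and Lemma \ref{euler}(2), this is $\tau_L(H(\gamma'g))$. \epf

Let $R$ be spherical. The arguments of \S4 and Proposition \ref{inv} apply to $M_R$ in place of $G$. One replaces $I$, $W$, $\Gamma$, $\fc$ by $R$, $W_R$, $\Gamma_R$, $\fh$, and $\eta_0$ by any $\eta$ with $\alpha_i(\eta)\ge1$ for $i\in R$; every element of $\fh$ is then admissible. In this case the right hand side of (\ref{arthur}) is $\phi_R$, by (\ref{inversion}). We obtain the finite dimensional identity
\begin{equation}\label{finite}
 \phi_R(g)=\sum_{(J,w)\ \text{relevant for}\ R}\ \ \sum_{\gamma\in\Gamma(w)}\psi_J^{w\eta}(\gamma g),
\end{equation}
with absolute and locally uniform convergence on $X_R$. Here relevance for $R$ means that $J\subset R$, that $w\in W_R$ is minimal in $W_Jw$, and that $\tau_J^R(w\eta)=1$. The only term with $J=R$ is $\psi_R^\eta(g)$.

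\begin{lemma}\label{smooth}
$\Theta$ has properties (1), (2) and (3) of Definition \ref{aut}.
\end{lemma}

\pf Let $\mathcal E_J$ be the closed span, for locally uniform convergence, of the left $P_J$-translates of $\phi_J$. It contains the averages $\phi_L$, $L\subset J$, and hence the spaces $\mathcal E_L$. By (\ref{finite}) and induction on $J$, it contains every $\psi_J^\eta$. So $\psi_J^\eta$ satisfies, as a distribution, all invariant differential equations on $X_J$ satisfied by $\phi_J$. One of these is $\Delta\psi=\nu\psi$. Another is elliptic, since a nonzero polynomial in the Riemannian Laplacian of $X_J$ kills $\phi_J$. Thus $\psi_J^\eta$ is smooth, and its covariant derivatives at a point are bounded in terms of its supremum on the unit ball about that point. The map $H$ is Lipschitz on $X_J$. After a change of the constants in (\ref{Psi}), the derivatives of order at most $q$ are therefore bounded by $C_q\Psi_J^\eta$, with $C_q$ independent of $\eta$.

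Now take a term $F(g)=\psi_J^{w\eta_0}(\gamma g)$ of (\ref{theta}) with $J\ne\emptyset$. By \S2.3, $\Delta F=\nu F$. Let $Z_1,\dots,Z_q$ be chosen among the $h_a$ and $e_{\alpha,k}$. We claim that
\begin{equation}\label{deriv}
 |Z_1\cdots Z_qF(g)|\le C_q(1+\hgt(w))^q\,\Psi_J^{w\eta_0}(\gamma g)\qquad(g\in UA),
\end{equation}
and that the left side vanishes if some $Z_i$ has height greater than $C(1+\hgt(w))$.

Write $\gamma g=pk$ with $p\in UA$ and $k\in K\cap BwB$, so that $F(gg')=\psi_J^{w\eta_0}(pkg')$. Since $p$ is an isometry of $X_J$, it suffices to bound the derivatives at $g'=1$ of the map $g'\mapsto N_Jkg'K$, which sends $1$ to the origin of $X_J$. Let $V'$ be a finite sum of irreducible integrable modules whose highest weights are regular and span $\fh^*$. After passing to a finite central cover, which does not change $G/K$, we may let $G$ act on $V'$. Then $K$ preserves the contravariant norm. Let $V'_J$ be the finite dimensional $\fm_J$-module generated by the highest weight vectors. Sending $x\in G$ to the quadratic form $v\mapsto\|x^{-1}v\|^2$ on $V'_J$ embeds $X_J$ as a submanifold of a vector space. So we must differentiate $\|g'^{-1}k^{-1}v\|^2$.

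For a weight $\mu$ we have $\mu-w^{-1}\mu=\sum_j\mu(\alpha_{i_j}^\vee)\beta_j$. Hence $k^{-1}V'_J\subset Bw^{-1}V'_J$ lies in the $B$-stable span of the weight spaces of depth at most $d=C(1+\hgt(w))$. On this span $h_a$ has norm at most $Cd$. So does $e_{\alpha,k}$. Indeed, for a vector $v$ of weight $\mu$ in the summand of highest weight $\mu_0$, the Casimir operator gives
\[
 2\sum_{\alpha,k}\|e_{\alpha,k}v\|^2=\big((\mu_0+\rho,\mu_0+\rho)-(\mu+\rho,\mu+\rho)\big)\|v\|^2 .
\]
Moreover $e_{\alpha,k}$ kills this span if $\hgt\alpha>d$. The chain rule now proves the claim.

There are at most $e^{Cd}$ vectors $e_{\alpha,k}$ of height at most $d$. By (\ref{deriv}) and Theorem \ref{conv}, we may differentiate (\ref{theta}) and apply $\Delta$ term by term, and the resulting series have the required growth. \epf

A unitary character $\chi$ of $U$ which is trivial on $\Gamma\cap U$ has a {\it support}, the set of $i$ such that $\chi$ is nontrivial on the root subgroup $U_{\alpha_i}$. The corresponding Whittaker coefficient of $F$ is
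\[
 \mathcal W_\chi F(g)=\int_{(\Gamma\cap U)\bs U}F(ug)\,\overline{\chi(u)}\,du .
\]
The following lemma is proved in \S7.

\begin{lemma}\label{vanish}
Let $(J,w)$ be relevant.
\newline (1) If $R$ is spherical, then $\CT_R\Theta_{J,w}=0$ unless $J\subset R$ and $w\in W_R$.
\newline (2) If the support of $\chi$ is not spherical, then $\mathcal W_\chi\Theta_{J,w}=0$.
\end{lemma}

Granting it, we can complete the proof of the main theorem.

\begin{theorem}\label{main}
For every compatible family $(\phi_J)$ with eigenvalue $\nu$, the theta series $\Theta$ is an automorphic form on $G$ with eigenvalue $\nu$. On $U\exp(\fc)K$ we have
\[
 \CT_R\Theta=\phi_R\qquad\text{for all spherical }R .
\]
If $\chi$ has support $R$, then $\mathcal W_\chi\Theta=\mathcal W_\chi\phi_R$ when $R$ is spherical, and $\mathcal W_\chi\Theta=0$ otherwise.
\end{theorem}

\pf The first statement is Proposition \ref{inv} and Lemma \ref{smooth}. We may integrate (\ref{theta}) term by term. Let $J\subset R$ and $w\in W_R$. Then $(w\eta_0)_J$ is an average of $W_R$-conjugates of $\eta_0$, so the $\alpha_i$ with $i\notin R$ are positive on it. Hence $(J,w)$ is relevant if and only if it is relevant for $R$. For these pairs $\Theta_{J,w}$ is left $N_R$-invariant, and by (\ref{finite}) their sum is $\phi_R$. The other pairs contribute nothing to $\CT_R\Theta$, by Lemma \ref{vanish}(1). A character with spherical support $R$ is trivial on $N_R$, so $\mathcal W_\chi\Theta=\mathcal W_\chi\CT_R\Theta$. The last statement is Lemma \ref{vanish}(2). \epf

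\section{Eisenstein Series at Special Points}

In this section we apply Theorem \ref{main} to collapsing constant terms (Section 6.1), to the groups $E_n$ (Section 6.2), and to cuspidal Eisenstein series (Section 6.3). We assume that $W$ is infinite. We fix $i_*\in I$ and a weight $\varpi$ with $\varpi(\alpha_i^\vee)=[i=i_*]$.

\medskip
\noindent{\bf 6.1. Collapsing constant terms.}
Put $\lambda_z=z\varpi-\rho$. Let $W_*=W_{I\setminus\{i_*\}}$, and let $W^*$ be the set of minimal representatives of $W/W_*$. With $\xi(y)=\pi^{-y/2}\Gamma(y/2)\zeta(y)$, put
\[
 f(y)=\frac{\xi(y)}{\xi(y+1)},\qquad c(w,z)=\prod_{\beta\in\Phi_w}f(\lambda_z(\beta^\vee))\qquad(w\in W^*).
\]
The formal constant term of the Eisenstein series attached to $z\varpi$ is
\begin{equation}\label{formal}
 \sum_{w\in W^*}c(w,z)\,e^{(w\lambda_z+\rho)(H(g))}.
\end{equation}
For spherical $J$, its formal constant term along $P_J$ is
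\begin{equation}\label{formalJ}
 \sum_wE_{J,w}(z,g),\qquad E_{J,w}(z,g)=c(w,z)\sum_{\delta\in\Gamma_L\bs\Gamma_J}e^{(w\lambda_z+\rho)(H(\delta g))}.
\end{equation}
Here $w$ runs over the minimal representatives of $W_J\bs W/W_*$, and $L=\{j\in J\mid(w\varpi)(\alpha_j^\vee)=0\}$. For $j\in L$ the root $w^{-1}\alpha_j$ is simple, so the summand is $\Gamma_L$-invariant. For $j\in J\setminus L$ we have $(w\varpi)(\alpha_j^\vee)>0$. So $E_{J,w}$ is an ordinary Eisenstein series on $M_J$, convergent for large ${\rm Re}\,z$.

We use the following facts from the finite dimensional theory \cite[I.3.4, II.1.7, IV.1]{MW}. The series $E_{J,w}$ continues meromorphically in $z$, and $\CT_\emptyset E_{J,w}$ is the part of (\ref{formal}) indexed by $W^*\cap W_JwW_*$. Let $\mathcal A_J$ be the space of automorphic forms on $\Gamma_J\bs X_J$ whose cuspidal components vanish along every standard parabolic subgroup of $M_J$ other than the Borel subgroup. The Laurent coefficients of $E_{J,w}$ lie in $\mathcal A_J$. For $R\subset J$ we have $\CT_R\mathcal A_J\subset\mathcal A_R$, and $\CT_\emptyset$ is injective on $\mathcal A_J$.

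We say that (\ref{formal}) {\it collapses} at $z_0$ if all but finitely many of its terms vanish at $z_0$, and the sum of the others is holomorphic at $z_0$. The value of that finite sum is then called the value of (\ref{formal}) at $z_0$. We use the same language for (\ref{formalJ}).

\begin{theorem}\label{collapse}
If (\ref{formal}) collapses at $z_0$, then so does (\ref{formalJ}) for every spherical $J$. There is an automorphic form on $G$, with eigenvalue $(\lambda_{z_0},\lambda_{z_0})-(\rho,\rho)$, whose constant term along each such $P_J$ is the value of (\ref{formalJ}) at $z_0$.
\end{theorem}

\pf Apply the injectivity of $\CT_\emptyset$ to the Laurent coefficients at $z_0$. It shows that $E_{J,w}$ vanishes at $z_0$ if the corresponding terms of (\ref{formal}) all do, and this is so for almost all $w$. It also shows that the sum of the remaining $E_{J,w}$ is holomorphic at $z_0$. Let $\phi_J\in\mathcal A_J$ be its value. Then $\phi_J$ has the stated eigenvalue, and $\CT_\emptyset\phi_J=\phi_\emptyset$. For $R\subset J$, the form $\CT_R\phi_J-\phi_R\in\mathcal A_R$ is killed by $\CT_\emptyset$, so it is zero. Thus $(\phi_J)$ is a compatible family, and Theorem \ref{main} applies. \epf

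If the finite sum has a pole of order $k$, the same proof applies after multiplication by $(z-z_0)^k$.

\medskip
\noindent{\bf 6.2. The groups $E_n$.}
Let $G$ be of type $E_n$, $n\ge9$. The nodes $1,3,4,\dots,n$ form a chain, and $2$ is joined to $4$. Let $i_*=1$. For $n=9,10,11$ the following collapse was found in \cite{FK}. We give a proof for all $n$.

\begin{lemma}\label{35}
The series (\ref{formal}) collapses at $z=3$ and at $z=5$, and both values are nonzero.
\end{lemma}

\pf At the integers, $f$ has a simple pole at $1$ and a simple zero at $-1$. It is finite and nonzero at the other integers, and $f(0)=-1$. The weights $-s_3s_1\lambda_3$ and $-s_5s_2s_4s_3s_1\lambda_5$ are dominant. So a positive root $\beta$ with $\lambda_3(\beta^\vee)>0$ lies in $\Phi_{s_3s_1}$, where the values are $2,1$. One with $\lambda_5(\beta^\vee)>0$ lies in $\Phi_{s_5s_2s_4s_3s_1}$, where the values are $4,3,2,1,1$. Therefore $c(w,z)$ has at most one factor with a pole at $z=3$, and at most two at $z=5$.

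To list $W^*$ we use the classical action of $W$ on integer vectors $(d;m_1,\dots,m_n)$. The reflections $s_1,s_3,\dots,s_n$ exchange adjacent entries $m_i$, and $s_2$ adds $d-m_1-m_2-m_3$ to each of $d,m_1,m_2,m_3$. Attach to $w\in W^*$ the vector $w(1;1,0,\dots,0)$, and call $d$ the degree of $w$. The numbers $(w\varpi)(\alpha_i^\vee)$ are the differences $m_k-m_{k+1}$ and $d-m_1-m_2-m_3$. They determine $w$, since the negative ones give its left descents. Every $w\in W^*$ is reached from $1$ by moves $w\to s_iw$ with $(w\varpi)(\alpha_i^\vee)>0$. Such a move shifts a larger entry to the right or raises the degree. It adds $\beta=w^{-1}\alpha_i$ to $\Phi_w$, and multiplies the term of (\ref{formal}) by
\begin{equation}\label{move}
 f(y)\,e^{-y\alpha_i(H(g))},\qquad y=\lambda_z(\beta^\vee).
\end{equation}

{\it Degree $1$.} There is one element of each length $k=0,\dots,n-1$. Its moves have $y=z-1,\dots,z-k$, so $c(w,z)=\xi(z-k)/\xi(z)$.

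{\it Degree $2$.} The shortest element is $w_2=s_2s_4s_3s_1$, with vector $(2;1,1,1,1,0,\dots)$ and $c(w_2,z)=\xi(z-4)/\xi(z)$. The elements of degree $2$ correspond to partitions $p$ with at most $4$ rows and $n-4$ columns. The box $(a,b)$ is the move in which the $a$-th one from the right passes the $b$-th zero from the left. The simple root used in this move depends only on $b-a$. The element $w_2^{-1}$ sends $\alpha_5$ to $\alpha_1+\alpha_3+\alpha_4+\alpha_5$, sends $\alpha_1,\alpha_3,\alpha_4$ to $\alpha_3,\alpha_4,\alpha_2$, and fixes $\alpha_6,\dots,\alpha_n$. So the root $\beta_{a,b}$ of the box has
\[
 y=z-a-b-2 .
\]

{\it The point $z=3$.} The last move of $w_2$ and the box $(1,1)$ both give zeros. So every element of degree at least $2$ other than $w_2$ gives a vanishing term. The poles in lengths $2$ and $3$ cancel, by (\ref{move}) and $f(0)=-1$. We have $\xi(1+x)=\xi(-x)=1/x+\frac12(\gamma_E-\log4\pi)+O(x)$, with $\gamma_E$ Euler's constant. Put $\mu=3\varpi-2\alpha_1-\alpha_3$. Then $\xi(3)$ times the value of (\ref{formal}) is the following nonzero function of $H(g)$:
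\begin{equation}\label{minimal}
\begin{split}
 \xi(3)e^{3\varpi}+\xi(2)e^{3\varpi-2\alpha_1}
 +e^{\mu}\Big(&\alpha_4+\gamma_E-\log4\pi+\xi(2)e^{\alpha_2}\\
 &+\sum_{k=5}^n\xi(k-3)\,e^{\alpha_5+2\alpha_6+\cdots+(k-4)\alpha_k}\Big).
\end{split}
\end{equation}

{\it The point $z=5$.} The roots $\beta_{1,3}$, $\beta_{2,2}$, $\beta_{3,1}$ give zeros, so the term of $w$ vanishes if $\Phi_w$ contains all three. The degree can be raised from $2$ only when $m_1+m_2+m_3\le1$, that is, when $p\supset(2,2,2)$. Hence in degree at least $3$ both $\beta_{2,2}$ and $\beta_{3,1}$ occur, and there are no poles. A move from degree $2$ to degree $4$ requires $p\supset(3,3,3,3)$, which gives all three zeros.

The vectors of degree $3$ are the permutations of $(3;2,1,1,1,1,1,0,\dots)$. This vector belongs to the element $w_3$ obtained from $p=(2,2,2)$ by the move $s_2$, and $w_3^{-1}\alpha_7=\beta_{1,3}$. So in degree $3$ all three zeros occur as soon as a $0$ precedes a $1$. If no $0$ precedes a $1$, then $m_1+m_2+m_3\ge3$ and the degree cannot be raised. It follows that every term of degree at least $4$ vanishes.

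It remains to cancel the poles in degrees $1$ and $2$. Put $x=z-5$, and note that $1+f(x)e^{-x\alpha_i(H)}$ vanishes at $x=0$. This cancels the poles in degree $1$, which occur in lengths $4$ and $5$. In degree $2$ the terms with poles fall into the following groups.
\begin{itemize}
\item The partitions $(1)$, $(2)$, $(1,1)$, $(2,1)$ have double poles. The boxes $(1,2)$ and $(2,1)$ have $y=x$, so the sum contains two vanishing factors of the above kind.
\item For $k\ge3$, the pair of partitions $(k)$, $(k,1)$ has simple poles, and so does the transposed pair when it occurs. Each sum contains one such factor.
\item The partitions $\emptyset$ and $(2,2)$ have simple poles. The boxes $(1,1)$ and $(2,2)$ use the same simple root, so the ratio of the two terms tends to $\lim f(1+x)f(x)^2f(x-1)=-1$.
\end{itemize}
So (\ref{formal}) collapses at $5$.

Finally, no surviving term other than $w=1$ has the exponent $5\varpi$. By (\ref{move}), the coefficient of $\alpha_1$ in $\lambda_5-w\lambda_5$ is $4$ for $w\ne1$ of degree $1$. The coefficient of $\alpha_2$ is $1$ in degree $2$. It is $-2$ in degree $3$, since the last move of $w_3$ has root $\beta_{3,1}+\beta_{2,2}+w_2^{-1}\alpha_2$ and so $y=z-8$. Hence the value is not zero. \epf

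Combining this lemma with Theorems \ref{collapse} and \ref{main}, we obtain

\begin{theorem}\label{En}
Let $G$ be of type $E_n$, $n\ge9$, and let $z_0=3$ or $5$. There is a nonzero automorphic form $\Theta_{z_0}$ on $G$, with eigenvalue $(\lambda_{z_0},\lambda_{z_0})-(\rho,\rho)$, given by the absolutely convergent series (\ref{theta}), such that:
\newline (1) For every spherical $J$, the constant term $\CT_J\Theta_{z_0}$ is the value of (\ref{formalJ}) at $z_0$. In particular $\xi(3)\CT_\emptyset\Theta_3$ is (\ref{minimal}).
\newline (2) If $\chi$ has spherical support $J$, then $\mathcal W_\chi\Theta_{z_0}$ is the value at $z_0$ of $\sum_w\mathcal W_\chi E_{J,w}$. For all other $\chi$ it is zero.
\end{theorem}

The sum in (2) is the reduction formula of \cite{FKP}. It is evaluated there for $n=9,10,11$, and is found to be supported on sets $J$ of type $A_1$ for $z_0=3$, and of type $A_1$ or $A_1\times A_1$ for $z_0=5$, when $\chi\ne1$. Theorem \ref{En} shows that these expressions are the Fourier coefficients of $\Gamma$-invariant functions.

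\medskip
\noindent{\bf 6.3. Cuspidal Eisenstein series.}
Let $G$ be general again, and suppose that $J=I\setminus\{i_*\}$ is spherical. Let $\phi$ be a cusp form on $\Gamma_J\bs X_J$ which is invariant under $\exp\fa_J$.

\begin{theorem}\label{entire}
For every $g\in\Gamma U\exp(\fc)K$, the series
\[
 E_\phi(z,g)=\sum_{\gamma\in\Gamma_J\bs\Gamma}e^{z\varpi(H(\gamma g))}\phi(\gamma g)
\]
converges absolutely for all $z\in\mathbb C$ and is an entire function of $z$.
\end{theorem}

\pf We may assume that $\phi$ is an eigenfunction of $\Omega_J$. Put $\phi_J=e^{z\varpi(H(\cdot))}\phi$, and $\phi_L=0$ for all other spherical $L$. Since $I$ is not spherical, this is a compatible family. Here $\Lambda_J=\phi_J$, and the other $\Lambda_L$ are zero. By Lemma \ref{euler}(1), $\tau_J=1$ on all admissible elements. So (\ref{arthur}) is the series $E_\phi(z,g)$, which therefore converges absolutely. For $a\le{\rm Re}\,z\le b$ we have $|e^{z\varpi(H)}|\le e^{a\varpi(H)}+e^{b\varpi(H)}$, so the convergence is uniform in vertical strips. \epf

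Property RD of \cite{CLL} requires $\rho_J(\beta^\vee)<0$ for all $\beta\in\Phi_{w^{-1}}$ with $w$ minimal in $W_Jw$. It fails, for example, for the Levi subgroup $GL_{10}$ of $E_{10}$. The highest root $\beta$ of the subdiagram $D_9$ occurs in such a set, and $\rho_J(\beta^\vee)=7/2$.

\section{Proof of Lemma \ref{vanish}}

In this section we write the integrals of Lemma \ref{vanish} as sums of orbital integrals, and show that in each of them the integral over the stabilizer is zero. We use (\ref{finite}) and the continuity of $\psi_J^\eta$, which were proved without that lemma.

Let $w$ be minimal in $W_Jw$. Let $\psi$ be a continuous function on $\Gamma_\emptyset N_J\bs G/K$, and suppose that $F(g)=\sum_{\gamma\in\Gamma(w)}\psi(\gamma g)$ converges absolutely and uniformly on the coset $Ug$. Let $N=N_R$ with $R$ spherical, and let $\chi$ be a unitary character of $N$ trivial on $\Gamma\cap N$. The group $\Gamma\cap N$ acts on $\Gamma(w)$ from the right. The stabilizer of $\gamma$ is $\Gamma\cap N_\gamma$, where $N_\gamma=N\cap\gamma^{-1}B\gamma$. This is a rational subgroup of finite codimension in $N$, so $(\Gamma\cap N_\gamma)\bs N_\gamma$ is compact. Unfolding gives
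\[
 \int_{(\Gamma\cap N)\bs N}F(ng)\overline{\chi(n)}\,dn=\sum_{\gamma}\int_{N_\gamma\bs N}I_\gamma(ng)\overline{\chi(n)}\,dn,
\]
where $\gamma$ runs over representatives of the orbits, and
\begin{equation}\label{stab}
 I_\gamma(x)=\int_{(\Gamma\cap N_\gamma)\bs N_\gamma}\psi(\gamma nx)\overline{\chi(n)}\,dn .
\end{equation}
All these integrals factor through a finite dimensional quotient of $N$, because $\gamma$ conjugates the root groups of large height into $N_J$.

\begin{lemma}\label{unfold}
Put $Q=\{j\in J\mid w^{-1}\alpha_j\in\Phi_R\}$. If $\CT_Q\psi=0$, then $\CT_RF(g)=0$.
\end{lemma}

\pf Take $\chi=1$, and write $\gamma=bwu$ with $b\in B$, $u\in U$. Then
\[
 N'=\gamma N_\gamma\gamma^{-1}=b\,(wN_Rw^{-1}\cap U)\,b^{-1}.
\]
The roots $w^{-1}\alpha_j$, $j\in J$, are positive. So a positive root $\alpha\in\Phi_J$ occurs in $wN_Rw^{-1}$ if and only if $\alpha\notin\Phi_Q$. Since $b$ normalizes $N_Q$ and $N_J$, we get $N'N_J=N_Q$. The natural map from $(\Gamma\cap N')\bs N'$ to $(\Gamma\cap N_Q)N_J\bs N_Q$ therefore preserves the invariant probability measures. Hence $I_\gamma(x)=\CT_Q\psi(\gamma x)=0$. \epf

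\begin{lemma}\label{cusp}
If $R$ is a proper subset of a spherical set $J$, then $\CT_R\psi_J^\eta=0$.
\end{lemma}

\pf We use induction on $|J|$, and apply $\CT_R$ to the identity (\ref{finite}) for $\phi_J$. The left side becomes $\phi_R$. On the right, the pair $(J,1)$ gives $\CT_R\psi_J^\eta$. The pairs $(L,v)$ with $L\subset R$ and $v\in W_R$ are exactly those relevant for $R$, as in the proof of Theorem \ref{main}. They are $N_R$-invariant, and their sum is $\phi_R$ by (\ref{finite}).

For any other pair $(L,v)$ we have $L\ne J$. By Lemma \ref{relevant}(2), applied to $M_J$, some root $v^{-1}\alpha_l$ with $l\in L$ lies outside $\Phi_R$. So the set $Q$ of Lemma \ref{unfold} is a proper subset of $L$. By that lemma and the induction hypothesis, the pair contributes zero. Thus $\phi_R=\CT_R\psi_J^\eta+\phi_R$. \epf

\noindent{\it Proof of Lemma \ref{vanish}.} (1) Unless $J\subset R$ and $w\in W_R$, Lemma \ref{relevant}(2) shows that $Q$ is a proper subset of $J$. Lemmas \ref{cusp} and \ref{unfold} then give $\CT_R\Theta_{J,w}=0$.

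(2) Take $N=U$, and let $S$ be the support of $\chi$. The element $Y=w^{-1}(w\eta_0)_J$ is an average of $W$-conjugates of $\eta_0$, so it is admissible. Since $S$ is not spherical, Lemma \ref{euler}(1) with $L=\emptyset$ gives an $i\in S$ with $\alpha_i(Y)>0$. As $(w\eta_0)_J$ is dominant and killed by $\Phi_J$, the root $w\alpha_i$ is positive and not in $\Phi_J$.

Write $\gamma=bwu$ as before. Then $u^{-1}U_{\alpha_i}u$ is contained in the normal subgroup $U\cap\gamma^{-1}N_J\gamma$ of $N_\gamma$. So this subgroup contains an element $n_0$ with $\chi(n_0)\ne1$. The substitution $n\mapsto nn_0$ leaves $\psi(\gamma nx)$ unchanged and multiplies (\ref{stab}) by $\overline{\chi(n_0)}$. Therefore $I_\gamma=0$ for every $\gamma$, and $\mathcal W_\chi\Theta_{J,w}=0$. \epf

\end{document}
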